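\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DDer}{\mathbb{D}er}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

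\title[Symplectic forms on free algebras]
{Symplectic forms on free algebras\\ and the non-commutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the symplectic structures on the free
algebra $\kk\langle x,y\rangle$ over an algebraically closed field of
characteristic zero: they are the non-zero scalar multiples of
$\du x\,\du y$. No completion and no change of coordinates is needed.
We also prove that, on a free algebra of any finite rank, three
non-degeneracy conditions for a closed 2-form are equivalent: that of
Kontsevich, the bi-symplectic condition of Crawley-Boevey, Etingof and
Ginzburg, and non-degeneracy on all representation spaces. The
classification follows from the fact that a non-zero closed 2-form on
a free algebra has generic rank at least two. As an application, we
determine the non-degenerate double Poisson brackets on
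$\kk\langle x,y\rangle$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study the global Darboux problem for free
associative algebras, and solve it for two generators. By the formal
Darboux theorem of Kontsevich~\cite{Kon93} (see also~\cite{Gin01}), a
symplectic form on an algebra of non-commutative power series becomes
constant in suitable coordinates. These coordinates are infinite
series even when the form is polynomial. The global problem asks
whether polynomial coordinates exist. We show that on
$\kk\langle x,y\rangle$ more is true: every symplectic form is already
constant (Theorem~\ref{thm:plane}).

There are three natural meanings of the word `symplectic' here.
Kontsevich requires contraction with the form to be bijective on
derivations. Crawley-Boevey, Etingof and Ginzburg~\cite{CBEG07}
require it to be bijective on double derivations, and call such forms
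bi-symplectic. Finally, following Kontsevich and
Rosenberg~\cite{KR00}, one may require the trace of the form to be
symplectic on every representation space. The second condition is
known to imply the other two~\cite{CBEG07}. We prove both converses
for free algebras of any finite rank (Theorem~\ref{thm:comparison}),
so our classification does not depend on the definition chosen.

The closest earlier results concern endomorphisms. Dicks~\cite{Dic82}
proved that $f,g$ generate $\kk\langle x,y\rangle$ exactly when
$[f,g]$ is a non-zero scalar multiple of $[x,y]$. Together with the
Jacobian theorem of Dicks--Lewin~\cite{DL82} and
Schofield~\cite{Sch85}, this gives our classification for
bi-symplectic forms of the special shape $\du f\,\du g$. A general
closed 2-form is a sum of arbitrarily many such terms, and those
results do not apply to it. For free Lie algebras, a related
classification in every rank is due to Mikhalev and Yu~\cite{MY00}.
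The passage from matrices to the free algebra was carried out for
linear pencils by Klep and Vol\v ci\v c~\cite{KV17}, and for
polynomial maps by Pascoe~\cite{Pas14} and Augat~\cite{Aug19}. Our
Proposition~\ref{prop:pointwise} is in the spirit of these works, and
shares with~\cite{Aug19} the idea of treating one set of variables as
coefficients.

Our approach is to evaluate a 2-form on pairs of representations of
coprime dimensions $N$ and $N'$. A division algebra forces the generic
rank to be a multiple of $NN'$. We then use the moment map to find one
pair at which the rank exceeds $NN'$. With two generators, this leaves
only the maximal rank $2NN'$, and the classification follows by
looking at the component of highest weight. This last step is special
to two generators, and we do not settle the global Darboux problem for
four or more.

We fix notation in Section~\ref{sec:notation}, and attach a matrix and
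a moment map to a closed 2-form in Section~\ref{sec:basics}. The three
non-degeneracy conditions are compared in
Section~\ref{sec:comparison}. In Section~\ref{sec:rank} we obtain the
lower bound for the rank, from which we deduce the classification of
symplectic forms and of non-degenerate double Poisson brackets on the
plane (Section~\ref{sec:plane}). The special pair of representations
is constructed in Appendix~\ref{app:pair}.

\section{Notation and Conventions}
\label{sec:notation}

The base field $\kk$ is algebraically closed of characteristic $0$,
and unadorned tensor products are over $\kk$. We fix $n\geq 2$ and put
\[
A=\kk\langle x_1,\ldots,x_n\rangle,\qquad E=A\otimes A^{\op}.
\]
These algebras are graded by \emph{weight}, each generator having
weight $1$. An $A$-bimodule is a left $E$-module, by
$(u\otimes v)t=utv$. The formula $(u\otimes v)^*=v\otimes u$ defines
an anti-involution of $E$. For a matrix $M$ over $E$, we write $M^*$
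for the matrix with entries $(M_{ji})^*$.

Representations of $A$ are finite-dimensional and non-zero. Those on
$\kk^N$ form the affine space $\Rep_N=\Mat_N(\kk)^n$, and $a(V)$
denotes the action of $a\in A$ on $V$. For two representations $V$
and $W$, the space $\Hom_\kk(W,V)$ is an $A$-bimodule. Hence an
$s\times t$ matrix $M$ over $E$ has a \emph{value}
\[
M(V,W)\colon\Hom_\kk(W,V)^t\longrightarrow\Hom_\kk(W,V)^s.
\]
Taking values respects products, and $M^*(V,W)$ is the transpose of
$M(W,V)$ for the trace pairing. Furthermore,
\begin{equation}\label{eq:blocks}
M\Bigl(\bigoplus_a V_a,\bigoplus_b W_b\Bigr)=\bigoplus_{a,b}M(V_a,W_b).
\end{equation}
An element of $A$ or $E$ whose values all vanish is zero, as one sees
by using the quotients of $A$ by the spans of all sufficiently long
words.

We will use two classical results. Let $K_m$ be the field of rational
functions on $\Rep_m$. The \emph{generic matrices} are the $n$
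elements of $\Mat_m(K_m)$ whose entries are the coordinate functions.

\begin{theorem}[Amitsur; see {\cite[Chapter 3]{Row80}}]
\label{thm:Amitsur}
The generic matrices generate a domain. Its ring of central quotients
$U_m\subset\Mat_m(K_m)$ is a division algebra of degree $m$ over its
centre $Z_m\subset K_m$.
\end{theorem}

\begin{theorem}[Levitzki; see {\cite[Part II]{Kap72}}]
\label{thm:Levitzki}
Let $D$ be a division ring. If a multiplicative semigroup in
$\Mat_s(D)$ consists of nilpotent matrices, then every product of $s$
of its elements is zero.
\end{theorem}

\section{Basics on closed non-commutative 2-forms}
\label{sec:basics}

The material in this section is standard
(see~\cite{Kon93,Gin01,CBEG07}). We give it in the matrix form needed
later.

\subsection{Differential forms and non-degeneracy}

Let $\Omega^\bullet A$ be the differential graded algebra freely
generated by the $x_i$ and the $\du x_i$, and let $\DR^\bullet A$ be
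its quotient by the span of the graded commutators. We give $\du x_i$
weight $1$. Every element of $\DR^1A$ is uniquely of the form
$\sum_if_i\,\du x_i$, with $f_i\in A$. The Cartan formula for the
Euler derivation $x_i\mapsto x_i$ shows that closed forms of positive
weight are exact. In particular, a closed form $\omega\in\DR^2A$ can
be written as a finite sum
\begin{equation}\label{eq:omega}
\omega=\sum_\ell\du a_\ell\,\du b_\ell,\qquad a_\ell,b_\ell\in A.
\end{equation}

Let $\DDer A=\Der(A,A\otimes A)$ be the space of double derivations,
for the outer bimodule structure on $A\otimes A$. We write
$\Theta(a)=\Theta'(a)\otimes\Theta''(a)$, with the summation
understood. The contractions of $\omega$ with $\theta\in\Der A$ and
$\Theta\in\DDer A$ are
\begin{align*}
i_\theta\omega&=\sum_\ell\bigl(\theta(a_\ell)\,\du b_\ell
  -\theta(b_\ell)\,\du a_\ell\bigr)\in\DR^1A,\\
\iota_\Theta\omega&=\sum_\ell\bigl(\Theta''(a_\ell)\,\du b_\ell\,\Theta'(a_\ell)
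  -\Theta''(b_\ell)\,\du a_\ell\,\Theta'(b_\ell)\bigr)\in\Omega^1A.
\end{align*}
Substituting the generic matrices and taking the trace, we also obtain
an ordinary closed 2-form $\Tr\omega$ on each $\Rep_N$.

\begin{definition}
A closed form $\omega\in\DR^2A$ is \emph{symplectic} if
$\theta\mapsto i_\theta\omega$ is a bijection $\Der A\to\DR^1A$. It is
\emph{bi-symplectic} if $\Theta\mapsto\iota_\Theta\omega$ is a
bijection $\DDer A\to\Omega^1A$.
\end{definition}

\subsection{The matrix of a closed 2-form}

For a word $a$, let $\partial_ia\in E$ be the sum of the elements
$u\otimes v$ over all factorizations $a=ux_iv$. Extend this linearly,
and let $\partial a=(\partial_1a,\ldots,\partial_na)$. We identify a
derivation $\xi$ of $A$ into a bimodule with the column of its values
$\xi_i=\xi(x_i)$, so that $\xi(a)=(\partial a)\xi$. The \emph{matrix
of} $\omega$ is
\begin{equation}\label{eq:matrix}
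M_\omega=\sum_\ell\bigl((\partial b_\ell)^*(\partial a_\ell)
 -(\partial a_\ell)^*(\partial b_\ell)\bigr)\in\Mat_n(E).
\end{equation}
It satisfies $M_\omega^*=-M_\omega$. Expanding $\du a_\ell$ and
$\du b_\ell$ by the Leibniz rule, we find
\begin{gather}
i_\theta\omega=\sum_i(M_\omega\theta)_i\,\du x_i,\qquad
\iota_\Theta\omega=\sum_i(M_\omega\Theta)_i''\,\du x_i\,(M_\omega\Theta)_i',
\label{eq:contractions}\\
(\Tr\omega)_V(\xi,\eta)=\sum_i\Tr\bigl(\eta_i\,(M_\omega\xi)_i\bigr),
\qquad \xi,\eta\in\End_\kk(V)^n.
\label{eq:trace}
\end{gather}
The outer bimodule $A\otimes A$ is free of rank one over $E$. So the
second formula in~\eqref{eq:contractions} shows that $M_\omega$ does
not depend on the expression~\eqref{eq:omega}. If $\omega$ has weight
$m$, the entries of $M_\omega$ have weight $m-2$. The three formulae
give the following.

\begin{lemma}\label{lem:dictionary}
Let $\omega\in\DR^2A$ be closed.
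\begin{enumerate}
\item[\textup{(i)}] It is bi-symplectic if and only if $M_\omega$ is
invertible over $E$.
\item[\textup{(ii)}] It is symplectic if and only if $M_\omega$ acts
bijectively on $A^n$.
\item[\textup{(iii)}] The form $\Tr\omega$ is non-degenerate at $V$ if
and only if $M_\omega(V,V)$ is invertible.
\end{enumerate}
\end{lemma}

\subsection{The moment map}

For $a\in A$, put $\delta a=a\otimes1-1\otimes a\in E$. Let $\gamma$
be the column with entries $\delta x_i$. By telescoping,
$(\partial a)\gamma=\delta a$.

\begin{lemma}\label{lem:moment}
Let $\omega$ be as in~\eqref{eq:omega}, and let
$\mu=\sum_\ell[a_\ell,b_\ell]$. Then
\begin{equation}\label{eq:moment}
\gamma^*M_\omega=\partial\mu,\qquad
M_\omega\gamma=-(\partial\mu)^*,\qquad
\gamma^*M_\omega\gamma=\delta\mu.
\end{equation}
The element $\mu$ depends only on $\omega$. If $\omega$ is non-zero
and homogeneous of weight $m$, then so is $\mu$.
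\end{lemma}

\begin{proof}
We have $\gamma^*(\partial a)^*=(\delta a)^*=-\delta a$, and
$\partial(ab)=(1\otimes b)\partial a+(a\otimes1)\partial b$. Hence
\[
\gamma^*\bigl((\partial b)^*\partial a-(\partial a)^*\partial b\bigr)
=-(\delta b)\,\partial a+(\delta a)\,\partial b=\partial[a,b].
\]
This proves the first identity. The other two follow by applying $*$
and by multiplying by $\gamma$. Since $\mu$ has no constant term, it
is determined by $\delta\mu$, and hence by $\omega$.

If $\omega$ has weight $m$, write $\omega=\sum_i\du f_i\,\du x_i$ with
$f_i$ of weight $m-1$. Then $\mu=\sum_i[f_i,x_i]$. Suppose that
$\mu=0$. Then $\Phi=\sum_if_ix_i=\sum_ix_if_i$ is invariant under
cyclic permutation of the $m$ letters, so
$\du\Phi=m\sum_if_i\,\du x_i$ in $\DR^1A$. Applying $\du$ gives
$\omega=0$.
\end{proof}

We call $\mu$ the \emph{moment map} of $\omega$.

\section{Comparison of the non-degeneracy conditions}
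\label{sec:comparison}

\subsection{Matrices with invertible values}

\begin{lemma}\label{lem:nil}
Let $K\supset\kk$ be a field, and $D\subset\Mat_m(K)$ a division
$\kk$-subalgebra containing the identity matrix. Suppose that
$S_1,\ldots,S_n\in\Mat_s(D)$ satisfy
\[
{\det}_K\Bigl(1-\sum_iS_i\otimes X_i\Bigr)=1
\]
for all $N$ and all $(X_1,\ldots,X_n)\in\Rep_N$. Then every product of
$s$ of the matrices $S_i$ is zero.
\end{lemma}

\begin{proof}
Replacing $X_i$ by $tX_i$, with $t\in\kk$, we see that
$S=\sum_iS_i\otimes X_i$ is always nilpotent. Given a sequence
$i_1,\ldots,i_\ell$, let $X_i$ be the sum of the matrix units
$E_{j,j+1}$ over the indices $j\in\ZZ/\ell$ with $i_j=i$. Then
$S^\ell$ is block diagonal, and one of its blocks is
$S_{i_1}\cdots S_{i_\ell}$. So this product is nilpotent, and
Theorem~\ref{thm:Levitzki} applies.
\end{proof}

\begin{proposition}\label{prop:pointwise}
A square matrix $M$ over $E$ is invertible if and only if $M(V,W)$ is
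invertible for all representations $V$ and $W$.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. We first apply Higman's
linearization~\cite{Hig40}. Elementary row and column operations
transform
\[
\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}
\quad\text{into}\quad
\begin{pmatrix}a&b\\-c&1\end{pmatrix}.
\]
Neither these operations nor the addition of an identity block affect
the hypothesis or the conclusion. So we may assume that $M$ is an
$s\times s$ matrix whose entries have weight at most $1$. Its constant
term is its value at the origin of $\Rep_1\times\Rep_1$, so it is
invertible, and we may take it to be the identity. Write $x_i$ for
$x_i\otimes1$ and $y_i$ for $1\otimes x_i$. The $y_i$ generate a free
algebra $\kk\langle y\rangle$ that commutes with the $x_i$, and
\[
M=1-\sum_iP_ix_i-\sum_iQ_iy_i,\qquad P_i,Q_i\in\Mat_s(\kk).
\]
The values of $M$ are the matrices
\begin{equation}\label{eq:pencil}
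1-\sum_iP_i\otimes1\otimes X_i-\sum_iQ_i\otimes Y_i\otimes1,
\qquad X\in\Rep_N,\ Y\in\Rep_m.
\end{equation}
The determinant of~\eqref{eq:pencil} is a polynomial without zeros, so
it is identically $1$.

Take $X=0$. Lemma~\ref{lem:nil}, with $D=\kk$, shows that
$Q=\sum_iQ_iy_i$ satisfies $Q^s=0$. Therefore
\[
M=(1-Q)\Bigl(1-\sum_iS_ix_i\Bigr),\qquad
S_i=(1-Q)^{-1}P_i\in\Mat_s(\kk\langle y\rangle).
\]
Now substitute the generic $m\times m$ matrices for the $y_i$. The
determinant of~\eqref{eq:pencil} is still $1$, and so is that of the
unipotent factor $1-Q$. Hence Lemma~\ref{lem:nil} applies with
$D=U_m$, and every product $S_{i_1}\cdots S_{i_s}$ vanishes on the
generic $m\times m$ matrices. The integer $s$ does not depend on $m$,
so these products vanish in $\Mat_s(\kk\langle y\rangle)$. Thus
$(\sum_iS_ix_i)^s=0$, and $M$ is invertible.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:comparison}
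For a closed form $\omega\in\DR^2A$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $\omega$ is bi-symplectic.
\item[\textup{(ii)}] $\omega$ is symplectic.
\item[\textup{(iii)}] $\Tr\omega$ is a symplectic form on $\Rep_N$ for
infinitely many $N$.
\item[\textup{(iv)}] $\Tr\omega$ is a symplectic form on $\Rep_N$ for
all $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:dictionary} throughout. Clearly (i) implies (ii)
and (iv), and (iv) implies (iii).

Assume (ii), and let $N\geq3$. If $V\in\Rep_N$ is simple, then
$A\to\End_\kk(V)$ is a surjection of $E$-modules, by Burnside's
theorem. Since $M_\omega$ is surjective on $A^n$, the map
$M_\omega(V,V)$ is surjective. So the polynomial
$V\mapsto\det M_\omega(V,V)$ can vanish only at non-simple
representations. Those with an invariant subspace of dimension $p$,
where $0<p<N$, form a subset of codimension at least
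\[
np(N-p)-p(N-p)\geq N-1\geq2.
\]
This subset contains no hypersurface, so the polynomial has no zeros.
This proves (iii).

Assume (iii). Any two representations $V$ and $W$ are direct summands
of a representation at which $\Tr\omega$ is non-degenerate. By
\eqref{eq:blocks}, $M_\omega(V,W)$ is invertible, and (i) follows from
Proposition~\ref{prop:pointwise}.
\end{proof}

\begin{remark}
Conditions (i) and (ii) differ for general formally smooth algebras.
For $B=\kk\times\kk$, both $\Der B$ and $\DR^1B$ vanish, while
$\Omega^1B\neq0$. So the zero form on $B$ is symplectic, but not
bi-symplectic over $\kk$.
\end{remark}

\section{The rank of a closed 2-form}
\label{sec:rank}

For a matrix $M$ over $E$, let $\rk_{N,N'}M$ be the largest rank of
$M(V,W)$, for $V\in\Rep_N$ and $W\in\Rep_{N'}$.

\subsection{Divisibility of the generic rank}

\begin{lemma}\label{lem:divisible}
If $N$ and $N'$ are coprime, then $NN'$ divides $\rk_{N,N'}M$.
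\end{lemma}

\begin{proof}
Let $K$ be the function field of $\Rep_N\times\Rep_{N'}$, and let
$X_i$ and $Y_i$ be the two sets of generic matrices. Then
$\rk_{N,N'}M$ is the rank over $K$ of the matrix obtained from $M$ by
the substitution
\[
x_i\otimes1\mapsto X_i\otimes1,\qquad 1\otimes x_i\mapsto1\otimes Y_i,
\]
where the $Y_i$ stand for the transposed matrices of $W$.

Let $Z\subset K$ be the compositum of $Z_N$ and $Z_{N'}$. It lies in
the purely transcendental extension of $Z_N$ generated by the entries
of the $Y_i$. Hence $U_N\otimes_{Z_N}Z$ is a division algebra. The
same holds for $U_{N'}\otimes_{Z_{N'}}Z$. These central $Z$-algebras
have coprime degrees, so their tensor product over $Z$ is a division
algebra $\Delta$, which embeds in $\Mat_{NN'}(K)$. The substituted
matrix has entries in $\Delta$. Row and column operations over
$\Delta$ reduce it to a diagonal matrix with entries $0$ and $1$, and
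each entry $1$ contributes $NN'$ to the rank over $K$.
\end{proof}

\subsection{A special pair of representations}

\begin{proposition}\label{prop:pair}
Let $\mu\in A$ be non-zero and homogeneous of positive weight. There
are representations $V$ and $W$, of coprime dimensions $N$ and $N'$,
such that
\begin{enumerate}
\item[\textup{(i)}] $(\delta\mu)(V,W)$ has rank $NN'-1$;
\item[\textup{(ii)}] $(\partial\mu)(V,W)$ and $(\partial\mu)(W,V)$ are
surjective.
\end{enumerate}
\end{proposition}

We postpone the construction to Appendix~\ref{app:pair}.

\subsection{The lower bound}

\begin{theorem}\label{thm:rank}
Let $\omega\in\DR^2A$ be closed, homogeneous and non-zero. Then there
are coprime $N$ and $N'$ such that $\rk_{N,N'}M_\omega\geq2NN'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moment}, Proposition~\ref{prop:pair} applies to the
moment map $\mu$ of $\omega$. Evaluate all matrices at the resulting
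pair $(V,W)$. By~\eqref{eq:moment}, $\gamma^*M_\omega$ has rank $NN'$.
So does $M_\omega\gamma$, since it is the transpose of
$-(\partial\mu)(W,V)$. The rank of $\gamma^*M_\omega\gamma$ is
$NN'-1$. The Frobenius rank inequality now gives
\[
\rk M_\omega\geq\rk(\gamma^*M_\omega)+\rk(M_\omega\gamma)
-\rk(\gamma^*M_\omega\gamma)=NN'+1.
\]
Thus $\rk_{N,N'}M_\omega>NN'$, and the result follows from
Lemma~\ref{lem:divisible}.
\end{proof}

\section{Symplectic structures on the non-commutative plane}
\label{sec:plane}

In this section, $n=2$ and $A=\kk\langle x,y\rangle$.

\subsection{The global Darboux theorem}

\begin{theorem}\label{thm:plane}
A closed form $\omega\in\DR^2\kk\langle x,y\rangle$ satisfies the
equivalent conditions of Theorem~\ref{thm:comparison} if and only if
$\omega=c\,\du x\,\du y$ for some $c\in\kk^\times$.
\end{theorem}

\begin{proof}
The matrix of $\du x\,\du y$ is
$\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$, which is
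invertible. Conversely, let $\omega$ be bi-symplectic, and write
$\omega=\omega_2+\cdots+\omega_m$, with $\omega_j$ of weight $j$ and
$\omega_m\neq0$. Each component is closed. By Theorem~\ref{thm:rank},
there are representations $V$ and $W$, of dimensions $N$ and $N'$, at
which $M_{\omega_m}$ has rank at least $2NN'$. Since $n=2$, this means
that $M_{\omega_m}(V,W)$ is invertible.

For $t\in\kk$, let $tV$ and $tW$ be obtained by multiplying the
actions of $x$ and $y$ by $t$. Then
\[
\det M_\omega(tV,tW)=\det\Bigl(\sum_{j=2}^mt^{j-2}M_{\omega_j}(V,W)\Bigr)
\]
is a polynomial in $t$ of degree exactly $2NN'(m-2)$. It has no roots,
because $M_\omega$ is invertible over $E$. Hence $m=2$. The forms of
weight $2$ are the multiples of $\du x\,\du y$, which completes the
proof.
\end{proof}

The next two examples show that the theorem cannot be read off from a
single representation space.

\begin{example}
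Fix $N$, and let $h\in\kk\langle x,y\rangle$ be a non-zero polynomial
identity of $\Mat_N(\kk)$. The form $\omega=\du x\,\du y+\du x\,\du h$
has the same trace as $\du x\,\du y$ on $\Rep_1,\ldots,\Rep_N$. Since
$h\notin\kk[x]$, we have $[x,h]\neq0$, and so $\du x\,\du h\neq0$ by
Lemma~\ref{lem:moment}. By Theorems~\ref{thm:comparison}
and~\ref{thm:plane}, $\Tr\omega$ degenerates somewhere on $\Rep_{N'}$
for every large $N'$.
\end{example}

\begin{example}
For $N\geq2$, pull back $\Tr(\du X\wedge\du Y)$ by the automorphism
$(X,Y)\mapsto(X,Y+\Tr(X)X)$ of $\Rep_N$. The result is a
$\mathrm{GL}_N$-invariant polynomial symplectic form that is not
constant.
\end{example}

\subsection{Non-degenerate double Poisson brackets}

Write $x_1=x$ and $x_2=y$. Recall from~\cite{VdB08} that a double
Poisson bracket $\{\!\{-,-\}\!\}$ on $A$ is determined by the matrix
$P\in\Mat_2(E)$ with entries $P_{ji}=\{\!\{x_i,x_j\}\!\}$, and that
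$P^*=-P$. It induces on each $\Rep_N$ the Poisson bracket
\[
\{a_{pq},b_{uv}\}=\{\!\{a,b\}\!\}'_{uq}\,\{\!\{a,b\}\!\}''_{pv}.
\]
Under the trace pairing, the Poisson tensor at $V$ is therefore
$P(V,V)$.

\begin{corollary}
Suppose that a double Poisson bracket on $\kk\langle x,y\rangle$
induces a non-degenerate Poisson structure on $\Rep_N$ for infinitely
many $N$. Then, for some $c\in\kk^\times$,
\[
\{\!\{x,x\}\!\}=\{\!\{y,y\}\!\}=0,\qquad\{\!\{x,y\}\!\}=c\,1\otimes1.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:blocks} and Proposition~\ref{prop:pointwise}, $P$ has an
inverse $M$ over $E$, and $M^*=-M$. Put
\[
\omega=\tfrac12\sum_{i,j}M_{ij}'\,\du x_j\,M_{ij}''\,\du x_i\in\DR^2A.
\]
Then $(\Tr\omega)_V(\xi,\eta)=\sum_i\Tr(\eta_i(M\xi)_i)$. So
$\Tr\omega$ is inverse to a Poisson tensor, and is closed on every
$\Rep_N$.

We check that $\du\omega=0$. An element of $\DR^3A$ has a unique
representative $\sum u\,\du x_i\,v\,\du x_j\,w\,\du x_k$ that is
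invariant under cyclic permutation of its three factors. Evaluate its
trace at $V_1\oplus V_2\oplus V_3$, on rank one tangent vectors in the
blocks $(1,2)$, $(2,3)$ and $(3,1)$. Up to a non-zero factor, this
gives all the matrix coefficients on $V_1\otimes V_2\otimes V_3$ of
the coefficient $\sum u\otimes v\otimes w$ of each triple $(i,j,k)$.
Hence an element whose traces all vanish is zero.

Theorem~\ref{thm:plane} now shows that $\omega$ is a non-zero multiple
of $\du x\,\du y$. By~\eqref{eq:trace} and~\eqref{eq:blocks}, $M$ and
$M_\omega$ have the same values, so they are equal. Thus $P$ is a
constant invertible skew-symmetric matrix, as required.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:pair}}
\label{app:pair}

Write $\mu=\nu^r$, with $\nu$ homogeneous and $r$ as large as
possible, and let $e$ be the weight of $\nu$. Since $\kk$ is
algebraically closed, $\nu$ is not a scalar multiple of a proper
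power.

We regard an element of $A$ of weight $s$ as a multilinear form on
$(\kk^n)^s$, by the rule
\[
(x_{i_1}\cdots x_{i_s})(c_1,\ldots,c_s)=c_{1,i_1}\cdots c_{s,i_s}.
\]
A cyclic sequence $c=(c_j)_{j\in\ZZ/\ell}$ of vectors in $\kk^n$
defines a representation $V_c$, with basis indexed by $\ZZ/\ell$, on
which $x_i$ acts by $\sum_jc_{j,i}E_{j,j+1}$. For $a$ of weight $s$,
\begin{equation}\label{eq:cycle}
a(V_c)=\sum_ja(c_j,\ldots,c_{j+s-1})\,E_{j,j+s}.
\end{equation}
Put $\nu_j(c)=\nu(c_j,\ldots,c_{j+e-1})$. For $\ell>e$, this is a
non-zero polynomial in $c$.

\subsection{The representation $V$}

Let $q=r+1$ and $N=qe$. For cyclic sequences of length $N$, define
\[
F_j=\prod_{t=0}^{q-1}\nu_{j+te},\qquad0\leq j<e.
\]
Each $F_j$ is a non-zero multilinear form in $c_0,\ldots,c_{N-1}$.

\begin{claim}\label{claim:proportional}
For $0<j<e$, the form $F_j$ is not a scalar multiple of $F_0$.
\end{claim}

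\begin{proof}
Suppose that it is. Say that a set of positions \emph{splits off} if
$F_0$ is the product of a form in the vectors at those positions and a
form in the remaining vectors. The irreducible factors of a
multilinear form depend on disjoint sets of vectors. Hence the sets
that split off are closed under intersections and complements.

The intervals $[0,e)$ and $[j,j+e)$ split off, and therefore so does
$[j,e)$. This means that $\nu=\alpha\beta$, with $\alpha$ of weight
$j$ and $\beta$ of weight $e-j$. Since $q\geq2$, the factor of $F_0$
on $[j,j+e)$ is $\beta\alpha$. The factor of $F_j$ on this interval is
$\nu$. So $\alpha\beta$ and $\beta\alpha$ are proportional.

Any two non-zero homogeneous elements with this property are scalar
multiples of powers of one homogeneous element. Indeed, suppose that
both have positive weight, and that the weight of $\alpha$ is at most
that of $\beta$. Comparing the two tensor factorizations gives
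$\beta=\alpha\beta_1$. Then $\alpha\beta_1$ and $\beta_1\alpha$ are
proportional, and we conclude by induction on the total weight. Thus
$\nu$ is a scalar multiple of a proper power, a contradiction.
\end{proof}

By Claim~\ref{claim:proportional}, the polynomial
$F_0\prod_{0<j<e}(F_j^r-F_0^r)$ is non-zero. Choose $c$ at which it
does not vanish. Every $F_j$ is linear in $c_0$, so after rescaling
$c_0$ we have
\[
F_0(c)=1,\qquad F_j(c)^r\neq1\quad(0<j<e).
\]
Let $V=V_c$. By~\eqref{eq:cycle}, $\nu(V)$ preserves the span of the
basis vectors with index congruent to $j$ modulo $e$. Its
characteristic polynomial on this span is $z^q-F_j(c)$. For $j\neq0$,
no root of this polynomial has $r$-th power $1$. For $j=0$, only the
root $1$ does, because $q$ and $r$ are coprime. Hence $1$ is an
algebraically simple eigenvalue of $\mu(V)$.

Let the row $v$ and the column $v'$ be eigenvectors of $\nu(V)$ with
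eigenvalue $1$. Their coordinates are non-zero exactly at the
multiples of $e$.

\subsection{The representation $W$}

Choose a prime $N'>N$ such that no eigenvalue of $\mu(V)$ is a
primitive $N'$-th root of unity. It is coprime to $N$, $e$ and $r$.
Choose a cyclic sequence $c'$ of length $N'$ with $\nu_j(c')\neq0$ for
all $j$, and rescale it so that $\prod_j\nu_j(c')=1$. Let $W=V_{c'}$.

The matrix $\nu(W)$ is a weighted cyclic permutation of all the basis
vectors, with characteristic polynomial $z^{N'}-1$. So the eigenvalues
of $\mu(W)$ are the $N'$-th roots of unity, each with multiplicity
one. Let the column $w$ and the row $w'$ be eigenvectors of $\nu(W)$
with eigenvalue $1$. All their coordinates are non-zero.

\subsection{Verification of the two conditions}

The operator $(\delta\mu)(V,W)$ sends $T$ to $\mu(V)T-T\mu(W)$. The
only common eigenvalue of $\mu(V)$ and $\mu(W)$ is $1$, and it is
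simple for both. So $0$ is a simple eigenvalue of this operator, which
proves (i). Its image is the hyperplane $\{T\mid vTw=0\}$.

Since $\delta\mu=(\partial\mu)\gamma$, the image of
$(\partial\mu)(V,W)$ contains this hyperplane. To prove surjectivity,
it is enough to find a derivation $\xi\colon A\to\Hom_\kk(W,V)$ with
$v\,\xi(\mu)\,w\neq0$. By the Leibniz rule,
\[
v\,\xi(\mu)\,w=r\,v\,\xi(\nu)\,w.
\]
Take $\xi_i=c'_{-1,i}E_{0,0}$. A factorization $ux_iu'$ of a word of
$\nu$ contributes a multiple of the $0$-th coordinate of $v\,u(V)$. If
$u$ has length $s$, this coordinate is a multiple of $v_{-s}$,
by~\eqref{eq:cycle}. As $0\leq s<e$, only $s=0$ contributes. Therefore
\[
v\,\xi(\nu)\,w=v_0\;\nu(c'_{-1},c'_0,\ldots,c'_{e-2})\;w_{e-1}
=v_0\,\nu_{-1}(c')\,w_{e-1}\neq0.
\]

In the same way, the image of $(\partial\mu)(W,V)$ contains the
hyperplane $\{T\mid w'Tv'=0\}$. Take the derivation
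$\eta\colon A\to\Hom_\kk(V,W)$ with $\eta_i=c'_{0,i}E_{0,0}$. Because
of the support of $v'$, only the factorizations with $u'$ empty
contribute, and
\[
w'\,\eta(\mu)\,v'=r\,w'\,\eta(\nu)\,v'
=r\,w'_{1-e}\,\nu_{1-e}(c')\,v'_0\neq0.
\]
This proves (ii).\qed

\end{document}
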